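\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\out}{{\rm Out}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformly defined difference balanced functions]{Uniformly defined difference balanced functions and their classification}
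\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B10; Secondary 11T23, 94A55}
\keywords{difference balanced function, $p$-ary sequence with ideal autocorrelation, Helleseth-Gong function, hypergeometric sheaf, monodromy group}

\begin{abstract}
Difference balanced functions from $\gf_{p^n}^*$ to $\gf_p$ describe the $p$-ary sequences of period $p^n-1$ with ideal two-level autocorrelation. For $p\ge5$, the known ones arise from the trace and the Helleseth-Gong functions by decimation and the Gordon-Mills-Welch method. Pott and Wang asked for a classification or for new constructions. We settle this problem, for every prime $p\ge5$, for all uniformly defined infinite families. These are the families in which the value at $x$ depends only on the Frobenius class of $x$ in a fixed Galois extension, and they include every family given by fixed first-order formulas. We prove that all but finitely many difference balanced members of such a family come from the known constructions.
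\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Sequences with ideal autocorrelation are used in communications and give rise to cyclic difference sets with Singer parameters, but very few ways of producing them are known. Let $Q$ be a power of a prime $p$ and let $\zeta_p=e^{2\pi i/p}$. A function $f:\gf_Q^*\to\gf_p$ is \emph{difference balanced} if, for every $a\neq 1$ in $\gf_Q^*$, the function $f(ax)-f(x)$ takes the value $0$ exactly $Q/p-1$ times and every other value $Q/p$ times. Equivalently,
\begin{equation}\label{eqn-ideal}
\sum_{x\in\gf_Q^*}\zeta_p^{f(ax)-f(x)}=-1\qquad(a\ne1).
\end{equation}
This says that the values of $f$ at the successive powers of a primitive element form a sequence with ideal two-level autocorrelation. Throughout this paper $p\ge5$. To our knowledge, all known examples are then built from the following ingredients, where $K$ is a subfield of $\gf_Q$:
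\begin{itemize}
\item[--] the trace function $\Tr_{\gf_Q/K}$;
\item[--] the Helleseth-Gong function~\cite{HG02}
$$
h_\sigma(x)=\Tr_{\gf_Q/K}\Big(\frac x2+\sum_{j=1}^{l}(-1)^jx^{(\sigma^{2j}+1)/2}\Big),
$$
where $[\gf_Q:K]=2l+1$ and $\sigma$ is a power of $|K|$ such that $x\mapsto x^\sigma$ generates ${\rm Gal}(\gf_Q/K)$;
\item[--] the composition method of Gordon, Mills and Welch~\cite{GMW62} and No~\cite{No04}.
\end{itemize}
Together they yield the difference balanced functions
\begin{equation}\label{eqn-classical}
f(x)=g\big(h(ax^d)\big),\qquad a\in\gf_Q^*,\quad \gcd(d,Q-1)=1.
\end{equation}
Here $h$ is $\Tr_{\gf_Q/K}$ or $h_\sigma$, and $g:K\to\gf_p$ takes all values equally often and is difference balanced on $K^*$. We call such an $f$ \emph{classical over $K$}. This condition is empty for $K=\gf_Q$ and strong when $K$ is small. In characteristics $2$ and $3$ there are further constructions~\cite{Mas98,DD04,HSGH14,ADP15}.

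Pott and Wang~\cite{PW} proved that every difference balanced function with values in $\gf_p$ is homogeneous, up to an additive constant. They closed with the problem of classifying these functions or finding new ones. For bijective analogues (direct product difference sets) a complete classification was recently obtained by Low and Schmidt~\cite{LS26}. Arasu, Dillon and Player~\cite{ADP15} constructed many sequences from products of Gauss sums, which leaves open whether other products, or quite different formulas, give more. In neighbouring problems, the \emph{monomials} that work over infinitely many fields have been determined, for hyperovals by Hernando and McGuire~\cite{HM12} and for planar functions by Zieve~\cite{Zie15}.

In this paper we prove a theorem of the latter kind for difference balanced functions, with no assumption on the shape of the formula. We consider families $f_r:\gf_{q^r}^*\to\gf_p$ in which $f_r(x)$ depends only on the Frobenius class of $x$ in a fixed Galois extension of $\gf_q(x)$, and we call them \emph{uniform}. Every family defined by fixed equations, traces, norms and quantifiers is uniform. Our main result, Theorem~\ref{thm-main}, states that each uniform family has a constant $B$ such that, for $r>B$,
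$$
f_r \text{ is difference balanced}\iff f_r\text{ is classical over some $K$ with }|K|\le B.
$$
Thus no new uniform construction exists for any $p\ge5$. Isolated examples, and families whose definition becomes more complicated as the field grows, are not covered. The proof uses Katz's theory of Mellin transforms~\cite{Ka12}, the homogeneity theorem of Pott and Wang, and results of Katz and Tiep~\cite{KT21,KT25}. It depends on the classification of finite simple groups.

Section~\ref{sec-pre} introduces uniform families and collects the results that we quote. In Section~\ref{sec-mellin} we show that a difference balanced uniform family is assembled from hypergeometric sheaves, and in Section~\ref{sec-infty} we determine it near infinity. Section~\ref{sec-mono} proves that the relevant monodromy groups are $p$-groups, so that the description near infinity holds everywhere. The classification is completed in Section~\ref{sec-class}, and some open problems follow.

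\section{Preliminaries}\label{sec-pre}

We write $\mu_n$ for the group of $n$-th roots of unity, $\psi$ and $\psi_K$ for the canonical additive characters of $\gf_Q$ and $K$, and $\eta$ for the quadratic character.

\subsection{Uniform families}

\begin{definition}\label{def-uniform}
Let $q$ be a power of $p$. A family of functions $f_r:\gf_{q^r}^*\to\gf_p$, $r\ge1$, is \emph{uniform} if there are a finite Galois extension $\mathbb E/\gf_q(x)$, a class function $\Phi$ from its Galois group to $\gf_p$, and a finite set $\Sigma\subset\overline{\gf}_q$ containing the finite branch points, such that
$$
f_r(a)=\Phi({\rm Frob}_{r,a})\qquad\text{for all $r$ and all } a\in\gf_{q^r}^*\setminus\Sigma .
$$
Here ${\rm Frob}_{r,a}$ is the Frobenius class of $a$ as an $\gf_{q^r}$-rational point.
\end{definition}

Traces and norms to a fixed field are read off from Artin-Schreier and Kummer extensions. By Galois stratification~\cite[Chapter~30]{FJ08}, a family whose level sets are defined by fixed first-order formulas over $\gf_q$ agrees with a uniform family for all large $r$. The Helleseth-Gong functions with fixed $\sigma$ also lie in uniform families, by Lemma~\ref{lem-hg} below.

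\begin{lemma}\label{lem-prog}
Let $(f_r)$ be uniform and let $R$ be an infinite set of indices for which $f_r$ is difference balanced. Then infinitely many $r\in R$ have the following property. There is an $M$ such that, for all $j\equiv1\pmod M$, the function $f_r$ extends to a difference balanced function on $\gf_{q^{rj}}^*$ which agrees with $f_{rj}$ outside $\Sigma$.
\end{lemma}

\begin{proof}
Let $M_0$ be divisible by $[\mathbb E:\gf_q(x)]$ and by the degrees of the points of $\Sigma$. After shrinking $R$, we may assume that it lies in one residue class modulo $M_0$ and that the $f_r$, $r\in R$, agree on $\Sigma$. Use these values on $\Sigma$ for all $r$ in the class. By the Grothendieck trace formula,
$$
\sum_{a\ne1}\Big|1+\sum_x\zeta_p^{f_r(ax)-f_r(x)}\Big|^2
$$
is a linear recurrence sequence on this class. By the Skolem-Mahler-Lech theorem it vanishes on a full arithmetic progression containing infinitely many elements of $R$. Let $M$ be a multiple of $M_0$ and of the difference of this progression.
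\end{proof}

\begin{fact}[Pott and Wang~\cite{PW}]\label{fact-pw}
If $f:\gf_Q^*\to\gf_p$ is difference balanced, then there are $e\in\gf_p$ and $d$ prime to $p-1$ such that $f(tx)-e=t^d(f(x)-e)$ for all $t\in\gf_p^*$ and $x\in\gf_Q^*$.
\end{fact}

We identify the coefficient field of $\ell$-adic sheaves with $\bC$. Suppose that finitely many sheaves on an open subset of $\Gm$ over $\gf_q$ have finite joint arithmetic monodromy group $\Gamma$ and geometric monodromy group $G$. For $r\equiv1\pmod{|\Gamma|}$, the Frobenius elements of the $\gf_{q^r}$-points lie in one coset $G\phi$, and they equidistribute there as $r\to\infty$. Hence an identity between trace functions which holds at all but $O(1)$ points, for all large such $r$, is an identity of class functions on $G\phi$. An orthonormal basis of these class functions is obtained by extending each $\phi$-stable irreducible character of $G$ to $\Gamma$. The basis elements occurring in a class function are its \emph{constituents}.

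\subsection{Hypergeometric sheaves}

A \emph{Kummer character} is a character of finite order of the tame geometric fundamental group of $\Gm$. It is \emph{rational} if its order divides $q-1$, and it is then identified with a character of $\gf_q^*$. We write $[j]$ for the map $x\mapsto x^j$, and $\cH(bx^k)$ for the pullback of $\cH$ by $x\mapsto bx^k$.

\begin{fact}[{Katz~\cite[Chapter~8]{Ka90}, \cite[Chapters~4 and~8]{Ka88}}]\label{fact-hyp}
To two disjoint lists $(\alpha_1,\dots,\alpha_D)$ and $(\beta_1,\dots,\beta_m)$ of Kummer characters, with $D\ge m$ and $D\ge1$, one attaches a geometrically irreducible \emph{hypergeometric sheaf} $\cH$ on $\Gm$ of rank $D$. Put $w=D-m$.
\begin{itemize}
\item[(i)] The geometrically irreducible middle extension sheaves on $\Gm$ of Euler characteristic $-1$ are exactly the sheaves $\cH(bx^{\pm1})$. The translate $\cH(bx)$ determines $b$ and the two lists.
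\item[(ii)] If the geometric monodromy group is finite, then neither list has repetitions. Inertia acts at $0$ by $\bigoplus\alpha_i$ and at $\infty$ by $\bigoplus\beta_j\oplus{\rm Wild}$. For $w>0$, the sheaf is lisse on $\Gm$, and ${\rm Wild}$ is irreducible of rank $w$ with all slopes $1/w$. For $w\ge2$ we have $\det\cH=\prod\alpha_i$.
\item[(iii)] For $j>0$ prime to $p$, the direct image $[j]_*\cH$ is a translate of the hypergeometric sheaf whose lists consist of all $j$-th roots of the $\alpha_i$ and of the $\beta_i$.
\item[(iv)] ${\rm Wild}$ is not isomorphic to a nontrivial translate of itself. For $w\ge2$ it is determined up to translation by its rank and determinant. For $w=1$ it is an Artin-Schreier character times a Kummer character.
\end{itemize}
\end{fact}

We call $\cH$ \emph{reduced} if it does not arise as in (iii) with $j>1$. Every hypergeometric sheaf is a translate of $[j]_*\cH$ with $\cH$ reduced. By Clifford theory, a reduced sheaf stays irreducible under every Kummer pullback. Moreover, let $\cH,\cH'$ be reduced with $w,w'>0$, and let $k,k'>0$ be prime to $p$. Comparing Swan conductors and using (i), we obtain
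\begin{equation}\label{eqn-distinct}
\cH(by^k)\cong\cH'(b'y^{k'})\ \Longrightarrow\ k=k',\ b=b',\ \text{and $\cH'$ is a Kummer twist of $\cH$.}
\end{equation}

Suppose that $w>0$ and that the geometric monodromy group $G$ is finite. Let $P\le G$ be the wild inertia group at $\infty$ and let $G^1$ be its normal closure. Then $G/G^1$ is cyclic of order prime to $p$, and $G^1$ is the geometric monodromy group of every sufficiently divisible Kummer pullback of $\cH$. All representations of $G$ have slopes at most $1/w$, and Swan conductors are integers. Therefore
\begin{equation}\label{eqn-slope}
G^1\text{ acts trivially in every representation of $G$ of degree less than $w$.}
\end{equation}
In particular, $G$ has no quotient of order $p$ if $w\ge2$.

For $\sigma=1,p,p^2,\dots$, let $\cW_\sigma$ be the sheaf with trace function
$$
W_\sigma(x)=\eta(x)\sum_{u\in\gf_Q}\psi\big(u-u^{\sigma+1}/x\big)\Big/\sum_{u\in\gf_Q}\psi(-u^2).
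$$
For $\sigma=1$ this is $\psi(x/4)$, and for $\sigma>1$ it is the Pink-Sawin sheaf (see~\cite{KT25}). It is a translate of the reduced hypergeometric sheaf with $m=0$ whose first list consists of all $\alpha\ne\eta$ with $\alpha^{\sigma+1}=1$. The values of $W_\sigma$ lie in $\bZ[\zeta_p]$, and the automorphism $\zeta_p\mapsto\zeta_p^t$ takes $W_\sigma(x)$ to $W_\sigma(tx)$. The pullback $\cW_\sigma(y^{\sigma+1})$ is lisse on the affine line. Its endomorphism sheaf is a sum of Artin-Schreier sheaves, as one sees by expanding $|W_\sigma(y^{\sigma+1})|^2$, so its geometric monodromy group is a $p$-group.

\begin{lemma}\label{lem-hg}
Suppose that $x\mapsto x^\sigma$, with $\sigma>1$, has order $2l+1$ on $\gf_Q$ and fixed field $K$. Then
$$
W_\sigma(\epsilon\xi^{\sigma+1})=\psi_K\big(\tfrac{(-1)^l}{2}\,h_\sigma(\epsilon\xi^2)\big)\qquad(\epsilon\in K^*,\ \xi\in\gf_Q^*).
$$
The rule $\epsilon\xi^{\sigma+1}\mapsto\epsilon\xi^2$ is an automorphism of $\gf_Q^*$ which fixes $K^*$ pointwise.
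\end{lemma}

\begin{proof}
Replacing $u$ by $\epsilon\xi u$ turns the numerator into $\sum_u\psi(\epsilon(\xi u-u^{\sigma+1}))$. The element $u_0=\frac{(-1)^l}2\sum_{|j|\le l}(-1)^j\xi^{\sigma^{2j}}$ satisfies $u_0^\sigma+u_0^{1/\sigma}=\xi$. Shifting $u$ by $u_0$ gives
$$
\psi(\epsilon\xi u_0/2)\sum_u\psi(-\epsilon u^{\sigma+1}).
$$
Since $\gcd(\sigma+1,Q-1)=2$, the last sum equals $\eta(\epsilon)\sum_u\psi(-u^2)$. Finally $\Tr_{\gf_Q/K}(\epsilon\xi u_0)=(-1)^lh_\sigma(\epsilon\xi^2)$. For the second claim, the two homomorphisms from $K^*\times\gf_Q^*$ onto $\gf_Q^*$ have the same kernel.
\end{proof}

\subsection{Finite monodromy groups}

In the next two facts, $\cH$ is reduced, $w>0$, $D\geq2$, and $G$ is finite.

\begin{fact}[{Katz, Rojas-Le\'on and Tiep~\cite[Proposition~1.2]{KRLT20}}]\label{fact-belyi}
If $G$ is imprimitive, then $\cH$ is Belyi induced. In particular, $w=d_0(p^j-1)$ with $p\nmid d_0$ and $j\ge1$, and there is a character $\xi$ with the following properties. The list $(\beta_i)$ consists of all $d_0$-th roots of $\xi$, possibly together with all roots of some fixed order of one further character. The quotient $\prod\alpha_i/\prod\beta_i$ is $\xi^{p^j-1}$ or $\eta\xi^{p^j-1}$.
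\end{fact}

\begin{fact}[Katz and Tiep]\label{fact-kt}\ 
\begin{itemize}
\item[(i)] If $G$ is primitive and $D\ne4,8,9$, then $G$ is neither tensor decomposable nor tensor induced~\cite[\S1.2 and Theorem~5.2.9]{KT25}.
\item[(ii)] A finite primitive linear group of degree $D\ge2$ which is neither tensor decomposable nor tensor induced has an irreducible normal subgroup of one of two kinds. Either it is quasisimple, or it is an extraspecial group of order $\ell^{1+2n}$, possibly extended by a scalar of order $4$ if $\ell=2$, and $D=\ell^n$~\cite[\S1A]{KT21}.
\item[(iii)] If $G$ has an irreducible quasisimple normal subgroup of Lie type in characteristic different from $p$, then $D\le22$~\cite[Theorem~7.4]{KT21}.
\end{itemize}
\end{fact}

\begin{fact}\label{fact-groups}\ 
\begin{itemize}
\item[(i)] The traces of a finite primitive subgroup of $SL_d(\bC)$, $d\le4$, lie in the field generated by $\sqrt5$, $\sqrt{-7}$ and the roots of unity of order $2^i3^j$~\cite{Bl17}.
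\item[(ii)] If a finite irreducible group of degree at least $2$ is generated by complex reflections of prime order $p\ge5$, then $p=5$, the degree is $2$, and the group is $\mu_5\times SL_2(5)$~\cite{ST54}.
\item[(iii)] Let $S$ be a simple group of Lie type with a nontrivial complex projective representation of degree $D$. If $\aut(S)$ has an element of order at least $4D$, then $S=PSU_4(3)$, $D=6$, and this order is at most $28$. This follows by comparing the maximal element orders~\cite{GMPS15} with the minimal degrees~\cite{LS74,TZ96}; both are tabulated in~\cite[\S6]{KT21}.
\end{itemize}
\end{fact}

\section{The Mellin transform of difference balanced functions}\label{sec-mellin}

We now fix an index $r$ with the property of Lemma~\ref{lem-prog} and rename $q^r$ as $q$. Thus we have a difference balanced function on $\gf_q^*$ with difference balanced extensions $f$ to $\gf_Q^*$ for all $Q=q^r$, $r\equiv1\pmod M$. We enlarge $M$ whenever convenient. Implied constants do not depend on $r$.

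Put $F=\zeta_p^f$ and $\widehat F(\chi)=\sum_x\chi(x)F(x)$. Condition (\ref{eqn-ideal}) is equivalent to
\begin{equation}\label{eqn-flat}
|\widehat F(1)|=1,\qquad|\widehat F(\chi)|=\sqrt Q\quad(\chi\ne1).
\end{equation}
Let $C=\gf_q^*$ and let $H$ be the kernel of the norm $\gf_Q^*\to C$. For suitable $M$, the order of $H$ is congruent to $1$ modulo any prescribed integer prime to $p$. So $\gf_Q^*=C\times H$, and the rational powers $z^s$ used below are well defined for $z\in H$. We extend the characters of $C$ trivially to $H$.

\begin{proposition}\label{pro-hyp}
For each character $\lambda$ of $C$ there are a reduced hypergeometric sheaf $\cH_\lambda$ over $\gf_q$ with finite monodromy and trace function $T_\lambda$, a nonzero rational number $s_\lambda$ with numerator and denominator prime to $p$, and a number $u_\lambda$ of modulus $1$, such that
\begin{equation}\label{eqn-class}
\sum_{c\in C}\lambda(c)F(cz)=u_\lambda\sum_{b\in C}T_\lambda(bz^{s_\lambda})
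\end{equation}
for all but $O(1)$ elements $z\in H$. The trivial character occurs in one of the lists of $\cH_\lambda$ if and only if $\lambda=1$.
\end{proposition}

\begin{proof}
No constituent of $F$ is a Kummer sheaf, trivial or not, since it would make some $\widehat F(\chi)$ of order $Q$. So the constituents and their twists by characters of $C$ give objects of the Tannakian category of~\cite{Ka12}. In this category the dimension of the object attached to a sheaf is minus its Euler characteristic. By~\cite[Chapter~8]{Ka12} there is an $n$ prime to $p$ such that the direct images of all these objects under $[n]$ have a connected geometric Tannakian group.

Fix $\lambda$ and put $A(x)=\sum_{u^n=x}\lambda(u)F(u)$. Outside $O(1)$ points, $A$ is a combination of the trace functions of its constituents $\cA_i$, with coefficients $c_i\ne0$. The $\cA_i$ are distinct irreducible representations $\rho_i$ of their geometric Tannakian group $\mathbf G$, which is connected. Let $\mathbf K\le\mathbf K_{\rm arith}$ be maximal compact subgroups of the geometric and arithmetic Tannakian groups. All but $O(1)$ characters $\chi$ of $\gf_Q^*$ have a Frobenius class $\theta_\chi$ in the coset $\mathbf K\theta^r$, where $\theta\in\mathbf K_{\rm arith}$ is fixed. The function $\Psi=\sum c_i\,\tr\rho_i$ satisfies
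$$
\Psi(\theta_\chi)=-Q^{-1/2}\widehat F(\lambda\chi^n)+O(Q^{-1/2}).
$$
Let $r\to\infty$ through values for which $\theta^r\to\theta$ modulo $\mathbf K$. The Weyl sum estimates of~\cite[Chapter~7]{Ka12} show that the $\theta_\chi$ equidistribute in $\mathbf K\theta$. Hence $|\Psi|=1$ on $\mathbf K\theta$, by (\ref{eqn-flat}).

By Zariski density, $\Psi$ is an invertible regular function on $\mathbf G\theta$. Such a function is a constant times a character of $\mathbf G$, by Rosenlicht's theorem. Matrix coefficients of distinct irreducible representations are linearly independent. So there is only one constituent $\cA$, it has Euler characteristic $-1$, and its coefficient has modulus $1$.

By Fact~\ref{fact-hyp}, $\cA$ is a translate of $[j]_*\cH_\lambda$ with $\cH_\lambda$ reduced and $j$ a nonzero integer. Since $\cA$ is defined over $\gf_q$, the lists are stable under Frobenius and the translation is by an element of $C$. Now sum $A(x)$ over all $x$ with $x^{q-1}=z^{n(q-1)}$. This removes the translation and gives (\ref{eqn-class}) with $s_\lambda=n/j$.

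Summing (\ref{eqn-class}) over $z$ gives $\widehat F(\lambda)=u_\lambda\sum_xT_\lambda(x)+O(1)$. The last sum is $O(1)$ if the trivial character occurs in the lists, and has modulus $\sqrt Q+O(1)$ otherwise. The final claim follows from (\ref{eqn-flat}).
\end{proof}

\section{The behaviour at infinity}\label{sec-infty}

Fix a sufficiently divisible integer $N>0$ prime to $p$ and put $k_\lambda=Ns_\lambda$. For $y\in\gf_Q^*$ we have $y^N\in H$, and we define
$$
U_c(y)=F(cy^N),\qquad V_\lambda(y)=u_\lambda\sum_{b\in C}T_\lambda(by^{k_\lambda}).
$$
Let $\mathcal G$ be the joint geometric monodromy group of the sheaves $\cH_\lambda(by^{k_\lambda})$ and of the pullbacks of the $\cW_\sigma$ that appear below. By the choice of $N$, its inertia groups at $0$ and $\infty$ are $p$-groups and it has no nontrivial Kummer quotient. Proposition~\ref{pro-hyp} says that
\begin{equation}\label{eqn-inv}
U_c=\frac1{q-1}\sum_\lambda\overline\lambda(c)V_\lambda
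\end{equation}
on the Frobenius coset $\mathcal G\phi$. The $U_c$ take values in $\mu_p$, so Parseval's identity gives
\begin{equation}\label{eqn-parseval}
\sum_\lambda|V_\lambda|^2=(q-1)^2.
\end{equation}
The Frobenius lifts in a decomposition group at $y=0$ or $y=\infty$ form a coset of the inertia group. We call it the \emph{local coset} at that point. It is contained in $\mathcal G\phi$.

We first compute $V_\lambda$ on a local coset. A tame character in the local representation of $\cH_\lambda$ contributes nothing to the trace unless it is rational. A rational one, say $\alpha$, contributes a root of unity times $\alpha(b)$ to $T_\lambda(by^{k_\lambda})$. After summation over $b$, only the trivial character can contribute.

Suppose next that $w>0$ for $\cH_\lambda$, and write $w=w_0\sigma$ with $\sigma$ a power of $p$ and $p\nmid w_0$. By Fact~\ref{fact-hyp}(iv), there is a unique Kummer character $\nu_\lambda$ such that ${\rm Wild}$ is a translate of the local representation of $[w_0]_*(\cW_\sigma\otimes\nu_\lambda)$. The translation is also unique, so both are rational. Comparing determinants, we get
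\begin{equation}\label{eqn-det}
\nu_\lambda^{\sigma}\in\langle\eta\rangle\prod\alpha_i\Big/\prod\beta_j\qquad\text{if }w\ge2.
\end{equation}
The two arithmetic structures differ by a root of unity $\epsilon_\lambda$. Hence ${\rm Wild}$ contributes
\begin{equation}\label{eqn-wild}
\epsilon_\lambda\sum_{b\in C}\nu_\lambda(b)W_\sigma(by^{k}),\qquad k=k_\lambda/w_0,
\end{equation}
to $\sum_bT_\lambda(by^{k_\lambda})$. We call $(\sigma,k)$ the \emph{type} of $\lambda$.

A quotient of the geometric fundamental group of the affine line which is a $p$-group is the image of the inertia group at $\infty$. By (\ref{eqn-distinct}), the functions $W_\sigma(by^k)$ with $k>0$ are therefore orthonormal on the local coset at $\infty$.

\begin{proposition}\label{pro-local}
After replacing $f(x)$ by $f(1/x)$ if necessary, every $\cH_\lambda$ has $w>0$ and $k_\lambda>0$, and all $\lambda$ have the same type $(\sigma,k)$. The map $x\mapsto x^\sigma$ has odd order on $\gf_q$. There are an automorphism $\vartheta$ of $C$ with $\nu_\lambda=\lambda\circ\vartheta^{-1}$ for all $\lambda$, and a function $\kappa:C\to\bC$ with $|\sum_b\kappa(b)\lambda(b)|=1$ for all $\lambda$, such that
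\begin{equation}\label{eqn-local}
U_c=\sum_{b\in C}\kappa(b)\,W_\sigma\big(b\,\vartheta(c)\,y^k\big)
\end{equation}
on the local coset at $\infty$.
\end{proposition}

\begin{proof}
The trivial character occurs in only one list of only one $\cH_\lambda$. So we may assume that no tame character contributes at $y=\infty$. The mean of $|V_\lambda|^2$ on the local coset there is $q-1$ if $\cH_\lambda(y^{k_\lambda})$ is wild at $\infty$, and $0$ otherwise. By (\ref{eqn-parseval}) all these sheaves are wild at $\infty$. This proves that $w>0$ and $k_\lambda>0$.

Fix a type $(\sigma,k)$ which occurs, and let $a(c,b)$ be the coefficient of $W_\sigma(by^k)$ in $U_c$ on the local coset. It is an average over a coset of a $p$-group, so it lies in $\mathcal R=\bZ[\zeta_p,1/p]$. Put $X_b=\sum_ca(c,b)\,c\in\mathcal R[C]$. By (\ref{eqn-wild}),
$$
\lambda(X_b)=\begin{cases}u_\lambda\epsilon_\lambda\nu_\lambda(b)&\text{if $\lambda$ has type $(\sigma,k)$,}\\0&\text{otherwise.}\end{cases}
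$$
Write $X^*$ for the image of $X$ under complex conjugation and $c\mapsto c^{-1}$. The coefficient of the identity in $X_1X_1^*$ is the proportion of characters of type $(\sigma,k)$. It lies in $\mathcal R\cap\bQ=\bZ[1/p]$ and its denominator divides $q-1$, so it equals $1$. Thus there is only one type.

We now use Higman's argument on torsion units~\cite{Hig40}. The element $X_bX_1^*$ has character values $\nu_\lambda(b)$. Its coefficients lie in $\mathcal R\cap\frac1{q-1}\bZ[\zeta_{q-1}]=\bZ$, and their squares sum to $1$. Hence $X_bX_1^*=\pm\vartheta'(b)$ for some $\vartheta'(b)\in C$, that is,
$$
\nu_\lambda(b)=\nu_1(b)\,\lambda(\vartheta'(b)).
$$
It follows that $\vartheta'$ is an endomorphism of $C$.

The function $\sum_ba(c,b)W_\sigma(by^k)$ factors through a $p$-group which is the image of inertia at $\infty$. It therefore takes values in $\mu_p$ on all of $\mathcal G\phi$, and in particular at $y=0$. There, (\ref{eqn-wild}) has modulus $q-1$ if $\overline{\nu}_\lambda$ belongs to the list of $\cW_\sigma$, and it vanishes otherwise. By Parseval's identity, the first case occurs for exactly one character $\lambda_0$. The value of the function at $0$ is then a constant times $\overline\lambda_0(c)$. This lies in $\mu_p$ for all $c$, so $\lambda_0=1$.

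The map $\lambda\mapsto\nu_\lambda$ is a translate of a homomorphism and has a fibre with one element, so it is bijective. Consequently $\vartheta'$ is an automorphism, and the list of $\cW_\sigma$ contains only one rational character, the trivial one. Thus $\nu_1=1$ and $\gcd(\sigma+1,q-1)=2$. The latter means that $x\mapsto x^\sigma$ has odd order on $\gf_q$. Fourier inversion gives (\ref{eqn-local}), with $\vartheta=\vartheta'^{-1}$ and $\kappa(b)=a(1,b)$.
\end{proof}

\section{The monodromy groups of difference balanced functions}\label{sec-mono}

Fix a faithful character $\omega$ of $\gf_p^*$, and let $\Lambda$ be the set of the $(q-1)/(p-1)$ characters of $C$ which restrict to $\omega$. By Proposition~\ref{pro-local},
\begin{equation}\label{eqn-faithful}
\nu_\lambda\text{ is faithful on $\gf_p^*$ for every $\lambda\in\Lambda$.}
\end{equation}
We will see that these characters alone determine $f$. In the next three lemmas we fix $\lambda\in\Lambda$, write $\cH=\cH_\lambda$ and $\nu=\nu_\lambda$, and let $G^1\le G\le\Gamma\le GL_D(\bC)$ be the monodromy groups of $\cH$.

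Let $\tau$ be the automorphism of the maximal cyclotomic field which fixes the roots of unity of order prime to $p$ and raises those of $p$-power order to the fourth power. It fixes the field in Fact~\ref{fact-groups}(i).

\begin{lemma}\label{lem-field}
If $w\ge2$, there is no finite group $\Delta\le GL_D(\bC)$ with $\tau$-invariant traces such that $\Gamma\subset\bC^*\Delta$.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ exists, and write the elements of $\Gamma$ as $z\delta$ with $z$ a root of unity and $\delta\in\Delta$. Then $z\delta\mapsto z^\tau/z$ is a well-defined homomorphism to the roots of unity of $p$-power order. It is trivial on $G$ by (\ref{eqn-slope}). So $\tau$ multiplies $T_\lambda$, on the Frobenius coset, by a root of unity of $p$-power order. On the other hand, $\tau$ multiplies the nonzero function (\ref{eqn-wild}) by $\overline\nu(4)\,\epsilon_\lambda^\tau/\epsilon_\lambda$. Hence $\nu(4)=1$, which contradicts (\ref{eqn-faithful}) because $p\ge5$.
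\end{proof}

\begin{lemma}\label{lem-structure}
One of the following holds:
\begin{itemize}
\item[(a)] $G^1$ is a $p$-group;
\item[(b)] $p=5$, $w=1$, $D=2$ and $G^1=\mu_5\times SL_2(5)$;
\item[(c)] $w\ge2$, and $G^1$ is quasisimple with centre of order prime to $p$ and with simple quotient different from $A_5$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w=1$, then $G^1$ is irreducible and generated by complex reflections of order $p$. So (a) or (b) holds, by Fact~\ref{fact-groups}(ii). From now on let $w\ge2$.

Suppose that $G$ is imprimitive, and take $\xi$ as in Fact~\ref{fact-belyi}. The list $(\beta_i)$ is a coset of a finite group of characters, or a disjoint union of two such cosets. A disjoint union of two cosets of given sizes determines the two cosets up to interchange. Therefore Frobenius permutes them, and $\xi^{q^2}=\xi$. Since $p\nmid w$, (\ref{eqn-det}) gives
$$
\nu^2=\nu^{q+1}=(\xi^{q+1})^{p^j-1}.
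$$
The character $\xi^{q+1}$ is rational, so $\nu^2$ is trivial on $\gf_p^*$. This contradicts (\ref{eqn-faithful}). Thus $G$ and $\Gamma$ are primitive.

Suppose that $\Gamma$ is tensor decomposable or tensor induced. Then $D\in\{4,8,9\}$ by Fact~\ref{fact-kt}(i), and the factors have degree at most $4$. The stabilizer of each factor is primitive on it, because $\Gamma$ is primitive. Up to scalars, $\Gamma$ therefore lies in a tensor product or a tensor wreath product of groups as in Fact~\ref{fact-groups}(i). The traces of such a product are products of traces of the factors, which contradicts Lemma~\ref{lem-field}. So Fact~\ref{fact-kt}(ii) applies to $\Gamma$.

Assume first that $\Gamma$ normalizes an irreducible $\ell$-group $R$ of extraspecial type, with $D=\ell^n$. Up to scalars, the normalizer of $R$ is a finite group defined over $\bQ(\zeta_{8\ell})$. So $\ell=p$, by Lemma~\ref{lem-field}. We claim that $w>(D-1)/2$. This is clear for $m=0$. If $m>0$, then $P$ contains no nontrivial scalar. A nonscalar element normalizing $R$ has trace of modulus at most $D/\sqrt p$. Since $m$ is the dimension of the fixed space of $P$,
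$$
m\le D\Big(\frac1{|P|}+\Big(1-\frac1{|P|}\Big)\frac1{\sqrt p}\Big).
$$
This gives $m<D/2$ unless $|P|=5$. In that case $w\le4$ and $m<0.56D$, so $D=5$ and $m\le2$. The claim follows.

Now $\Gamma$ acts on $R/Z(R)$ through $Sp_{2n}(p)$, and the kernel of this action lies in $\bC^*R$. The group $Sp_{2n}(p)$ has a Weil representation of degree $(D-1)/2$ with kernel of order at most $2$. By (\ref{eqn-slope}), $P$ maps trivially to $Sp_{2n}(p)$. So $G^1$ is a subgroup of $\bC^*R$ generated by $p$-elements, and (a) holds.

Assume finally that $\Gamma$ has an irreducible quasisimple normal subgroup $L$, and put $S=L/Z(L)$. Then $L\le G^1$ and $G/Z(G)\le\aut(S)$. The double covers of $A_5$ and $S_5$ have character values in $\bQ(\sqrt5,\zeta_{24})$, so $S\not\cong A_5$ by Lemma~\ref{lem-field}. As $p\ge5$, the Schur multiplier of $S$ has order prime to $p$ and $\out(S)$ has a normal $p$-complement. The only exceptions are $PSL_n(q')$ with $p\mid\gcd(n,q'-1)$ and $PSU_n(q')$ with $p\mid\gcd(n,q'+1)$. For these, $n\ge5$ and $q'\ge4$, so $D\ge204$ by~\cite{TZ96}, contrary to Fact~\ref{fact-kt}(iii). Hence $G/L$ has a normal $p$-complement. It has no quotient of order $p$, so its order is prime to $p$ and $G^1=L$. This is (c).
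\end{proof}

The next lemma adapts the comparison of element orders with degrees used by Katz and Tiep in~\cite{KT21}.

\begin{lemma}\label{lem-translates}
In case {\rm(c)}, fewer than $p-1$ of the sheaves $\cH(by^{k_\lambda})$, $b\in C$, can have the same geometric projective monodromy cover.
\end{lemma}

\begin{proof}
Put $S=G^1/Z(G^1)$ and $\overline G=G/Z(G)\le\aut(S)$. The kernel of the projective representation of $\cH$ is the centralizer of the chief factor $S$ in the fundamental group. So it can be recovered from the $S$-cover of the $y$-line. If the lemma fails, the $\overline G$-cover of the $x$-line is therefore invariant under scaling by a group $\mu_j\le C$ with $j\ge p-1\ge4$. It is then Galois over the $x^j$-line, with a group $\widetilde G$ satisfying $\widetilde G/\overline G\cong\mu_j$.

An element of $\widetilde G$ which centralizes $S$ centralizes $\overline G$. If it lies over $b\in\mu_j$, then $\cH(bx)$ is the twist of $\cH$ by a sheaf of rank one. That sheaf has slope at most $1/w<1$, so it is a Kummer sheaf, and $b=1$ by Fact~\ref{fact-hyp}(i). Hence $\widetilde G$ embeds in $\aut(S)$.

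Let $\gamma$ generate the inertia group of $\widetilde G$ at $0$. The inertia group of $G$ at $0$ has $D$ distinct eigencharacters, so $\gamma$ has order at least $jD\ge4D$. Its image in $\out(S)$ has order at least $j\ge4$, so $S$ is neither alternating nor sporadic. By Fact~\ref{fact-groups}(iii), $S=PSU_4(3)$, $D=6$, $j=4$ and $p=5$. Then $|P|=5$, and wild inertia acts on the four translates of $\cH$ through one and the same group of order $5$. But their wild parts contain $4w\ge8$ distinct characters of wild inertia. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem-indec}
Let $X,X'$ be independent random variables such that $X+X'$ is uniformly distributed on $\mu_{p-1}\cup\{0\}$. Then $X$ or $X'$ is constant.
\end{lemma}

\begin{proof}
Suppose that neither is constant. After opposite shifts, both take the value $0$. If $u,u'$ are nonzero values of $X,X'$, then $|u|=|u'|=1$ and $|u+u'|\in\{0,1\}$, so $u'/u\in\mu_6$. Hence all nonzero values of $X+X'$ lie in one coset of $\mu_6$, which forces $p=7$.

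Project the hexagon $\mu_6\cup\{0\}$ along one of its sides. We obtain three equally spaced points with weights $2,3,2$. The polynomial $2+3T+2T^2$ is irreducible over $\mathbb R$, so one of $X,X'$ has constant projection. There are three directions, so one of the two variables has constant projection in two of them, and it is constant.
\end{proof}

\begin{theorem}\label{thm-pgroup}
For every $\lambda\in\Lambda$, the geometric monodromy group of $\cH_\lambda(y^{k_\lambda})$ is a $p$-group. Moreover, (\ref{eqn-local}) holds on the whole coset $\mathcal G\phi$.
\end{theorem}

\begin{proof}
Consider
\begin{equation}\label{eqn-ec}
E_c=\sum_{t\in\gf_p^*}\omega(t)U_{tc}=\frac{p-1}{q-1}\sum_{\lambda\in\Lambda}\overline\lambda(c)V_\lambda .
\end{equation}
By Fact~\ref{fact-pw} we can write $U_c=\zeta_p^{e+\varphi_c}$ with $\varphi_{tc}=t^d\varphi_c$. Hence $E_c=\mathfrak g\,\omega'(\varphi_c)$, where $\mathfrak g\ne0$ is a constant, $\omega'$ is a faithful character of $\gf_p^*$, and $\omega'(0)=0$. In particular $E_c$ determines $U_c$. Since $U_c$ has mean zero, $\varphi_c$ takes all values equally often. So $E_c/\mathfrak g$ is uniformly distributed on $\mu_{p-1}\cup\{0\}$.

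Let $\mathcal S$ be the set of sheaves $\cH_\lambda(by^{k_\lambda})$ with $\lambda\in\Lambda$ and $b\in C$, taken up to geometric isomorphism. Each member of $\mathcal S$ is a constituent of some $E_c$, by Fourier inversion in (\ref{eqn-ec}). Each member in case (b) or (c) determines a nonabelian simple quotient $Y$ of $\mathcal G$, and we call the members with a given $Y$ the \emph{block} of $Y$. We will use that a nonabelian simple quotient of a subdirect product factors through one of the factors.

\emph{Case {\rm(b)} does not occur.} Suppose that there is a block with $Y\cong A_5$. By Lemma~\ref{lem-structure}, each member $\cK$ of the block is in case (b). Write $\cK=\xi_\cK\otimes\cK_0$, where $\xi_\cK$ is a character of order $5$ and $\cK_0$ has image $SL_2(5)$. The joint image of the $\cK_0$ is a central extension of $A_5$ by a $2$-group and is generated by $5$-elements, so it is $L=SL_2(5)$. By Goursat's lemma, the joint geometric monodromy group of $\mathcal S$ is $L\times G'$, where $G'$ is the joint image of the $\xi_\cK$ and of the other members of $\mathcal S$.

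Frobenius fixes a two-dimensional character of $L$, so we may choose $\phi$ to centralize $L$. Wild inertia acts on $\cK_0$ by $\xi_\cK^{\pm1}$. The two characters of $L$ of degree $2$ differ on elements of order $5$, so distinct $\cK$ have distinct $\xi_\cK$. On elements $g\in L$ of order $1,2,3,6$, both characters take the values $\chi(g)=2,-2,-1,1$. For these $g$ and for $g'\in G'$ we have
$$
E_c(gg'\phi)=A_0(g')+\chi(g)A_1(g'),\qquad A_1=\sum_\cK a_\cK\,\xi_\cK,
$$
where $a_\cK$ is the coefficient of $\cK$ in $E_c$, up to a root of unity. The set $\mu_4\cup\{0\}$ does not contain four collinear points. Hence $A_1=0$, and $a_\cK=0$ for all $\cK$ and $c$. This is a contradiction.

\emph{Case {\rm(c)} does not occur.} The joint geometric monodromy group $G_Y$ of a block is a central extension of $Y$ by a group of order prime to $p$, and it is generated by $p$-elements. So it is quasisimple. By Goursat's lemma, the joint group of $\mathcal S$ is $G_Y\times G'$, where $G'$ belongs to the remaining members. Thus the part of $E_c$ coming from the block and the rest of $E_c$ are independent random variables, and both have mean zero. By Lemma~\ref{lem-indec} one of them vanishes. Consequently, for each $c$, the constituents of $E_c$ meet at most one block.

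Suppose that $\lambda_0\in\Lambda$ is in case (c). Let $a(c,b)$ be the coefficient of $\cK_b=\cH_{\lambda_0}(by^{k_{\lambda_0}})$ in $E_c$. If $V_\lambda$ involves some $\cK_b$, then (\ref{eqn-distinct}) shows that $k_\lambda=k_{\lambda_0}$ and that $\cH_\lambda$ is a Kummer twist of $\cH_{\lambda_0}$. The twisting character is rational, because both sheaves are reduced and defined over $\gf_q$. So the coefficient of $\cK_b$ in $V_\lambda$ is a constant times a character of $b$.

By (\ref{eqn-ec}), $a(c,\cdot)$ is therefore a combination of at most $(q-1)/(p-1)$ characters of $C$. Choose $c$ for which it is nonzero. By the uncertainty principle for the group $C$, its support has at least $p-1$ elements. The corresponding $\cK_b$ all lie in one block, which contradicts Lemma~\ref{lem-translates}.

Thus all members of $\mathcal S$ are in case (a). Then $E_c$, and with it $U_c$, factors through the largest quotient of $\mathcal G$ which is a $p$-group. So does the right-hand side of (\ref{eqn-local}). This quotient is the image of inertia at $\infty$, so (\ref{eqn-local}) extends from the local coset to $\mathcal G\phi$.
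\end{proof}

\section{The classification}\label{sec-class}

It remains to locate the support of $\kappa$ in (\ref{eqn-local}). The tool is an elementary lemma.

\begin{lemma}\label{lem-cap}
Let $\mathcal V$ be a finite vector space over a field $K$ of characteristic $p$, and identify its characters with the dual space by means of $\psi_K$. Let $\mathcal C$ be a union of one-dimensional subspaces of the dual, no three of them in a plane. If $\Theta:\mathcal V\to\mu_p$ has mean zero and Fourier support in $\mathcal C$, then its Fourier support lies in one of these subspaces.
\end{lemma}

\begin{proof}
The nontrivial powers of $\Theta$ are its Galois conjugates. So the indicator functions $e_u$ of the $p$ level sets of $\Theta$ have Fourier support in $\mathcal C$, and each has mean $1/p$. Let $L$ be one of the subspaces which meets the support of $\widehat\Theta$. Let $\pi$ denote averaging over the cosets of $L^\perp$, and put $s_u=\pi(e_u)$.

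A nonzero element of $L$ is not a sum of two elements of $\mathcal C\setminus L$. Hence $\pi(e_ue_v)-s_us_v$ is constant for all $u,v$. In other words, $s_u-s_u^2$ is constant, and so is $s_us_v$ for $u\ne v$.

Some $s_u$ is not constant, so it takes exactly two values $\alpha<\frac12<1-\alpha$. If $v\neq u$ and $s_us_v\ne0$, then $s_v$ is not constant, and $s_v>\frac12$ wherever $s_u=\alpha$. Since $\sum_v s_v=1$, this can hold for at most one $v$. So $s_us_v=0$ for some $v$, and $\alpha=0$. At a point where $s_u=1$, all other $s_v$ vanish. Therefore $s_v=s_v^2$ for all $v$, which means that $e_v=s_v$. Thus $\Theta=\pi(\Theta)$.
\end{proof}

\begin{proposition}\label{pro-support}
Suppose that $\sigma>1$ in Proposition~\ref{pro-local}, and let $K$ be the fixed field of $x\mapsto x^\sigma$ in $\gf_q$. Then $\kappa$ is supported on one coset of $K^*$.
\end{proposition}

\begin{proof}
For suitable $M$, the fixed field in $\gf_Q$ is also $K$. The degree $[\gf_Q:K]=2l+1$ is then an odd multiple of $l_0=[\gf_q:K]$. Let $\mathcal V$ be the space of quadratic forms on the $K$-vector space $\gf_q$. For $\xi\in\gf_Q$, define $A_\xi\in\mathcal V$ by $A_\xi(v)=\frac{(-1)^l}2h_\sigma(v^2\xi^2)$.

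We claim that $A_\xi$ equidistributes in $\mathcal V$ as $r\to\infty$. A nonzero linear functional $A\mapsto\sum_i\epsilon_iA(v_i)$ on $\mathcal V$, with $\epsilon_i\in K$, takes $A_\xi$ to $\pm\frac14\Tr_{\gf_Q/K}(\xi\, B(\xi))$, where
$$
B(\xi)=\sum_{|j|\le l}(-1)^jc_j\,\xi^{\sigma^{2j}},\qquad c_j=\sum_i\epsilon_iv_i^{1+\sigma^{2j}}.
$$
The operator $B$ is self-adjoint. The $c_j\in\gf_q$ have period $l_0$. They are not all zero, because the forms $\Tr_{\gf_q/K}(c\,v^{1+\sigma^{2j}})$ span $\mathcal V$. Telescoping gives
$$
B(\xi)+B(\xi)^{\sigma^{2l_0}}=2\sum_{j=-l}^{-l+l_0-1}(-1)^jc_j\,\xi^{\sigma^{2j}}.
$$
So the kernel of $B$ has dimension less than $l_0$ over $K$. The rank of this quadratic form in $\xi$ tends to infinity, and the claim follows.

Write each $b\in C$ as $\epsilon_bv_b^{\sigma+1}$ with $\epsilon_b\in K^*$ and $v_b\in C$. By Lemma~\ref{lem-hg},
$$
\sum_b\kappa(b)W_\sigma(b\xi^{\sigma+1})=\Theta(A_\xi),\qquad\text{where }\ \Theta(A)=\sum_b\kappa(b)\,\psi_K(\epsilon_bA(v_b)).
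$$
The left-hand side lies in $\mu_p$ for all $\xi\neq0$, by Theorem~\ref{thm-pgroup} applied with all $c\in C$. By the claim, $\Theta$ takes values in $\mu_p$ on all of $\mathcal V$.

The functionals $A\mapsto\epsilon_bA(v_b)$ are nonzero and distinct, and two of them are proportional exactly when the two elements $b$ lie in the same coset of $K^*$. Evaluations of quadratic forms at three pairwise nonproportional vectors are linearly independent. So Lemma~\ref{lem-cap} applies.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm-main}
Let $p\ge5$ be a prime and let $f_r:\gf_{q^r}^*\to\gf_p$, $r\ge1$, be a uniform family. There is a constant $B$ with the following property. For $r>B$, the function $f_r$ is difference balanced if and only if
$$
f_r(x)=g\big(h(ax^d)\big),\qquad a\in\gf_{q^r}^*,\quad\gcd(d,q^r-1)=1,
$$
where $h$ is the trace function or a Helleseth-Gong function from $\gf_{q^r}$ to a subfield $K$ with $|K|\le B$, and $g:K\to\gf_p$ takes all values equally often and is difference balanced on $K^*$.
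\end{theorem}

\begin{proof}
The sufficiency is known~\cite{GMW62,HG02,No04}. For the necessity, it is enough to show that every $f_r$ with the property of Lemma~\ref{lem-prog} is classical over a field whose order is bounded in terms of $\mathbb E$. Indeed, an infinite set of exceptions would contain such an $r$.

We are thus in the setting of Section~\ref{sec-mellin}. The map $cz\mapsto\vartheta(c)z^{k/N}$ is an automorphism $x\mapsto x^d$ of $\gf_Q^*=C\times H$. By Theorem~\ref{thm-pgroup}, the function
\begin{equation}\label{eqn-global}
F'(x)=\sum_{b\in C}\kappa(b)W_\sigma(bx^d)
\end{equation}
takes values in $\mu_p$ and agrees with $F$ outside $O(1)$ points.

If $\sigma=1$, let $K$ be the field generated by the support of $\kappa$, and put $b_0=1$ and $h=\Tr_{\gf_Q/K}$. If $\sigma>1$, let $b_0K^*$ be the coset found in Proposition~\ref{pro-support}, and put $h=h_\sigma$. By Lemma~\ref{lem-hg} and the formula for $W_1$, in both cases
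$$
F'(x)=\sum_{b\in K^*}\kappa(b_0b)\,\psi_K\big(b\,h(ax^{d'})\big)
$$
for some $a\neq0$ and some $d'$ prime to $Q-1$. For large $r$, $h$ maps $\gf_Q^*$ onto $K$. So we can define $g:K\to\gf_p$ by $\zeta_p^{g(u)}=\sum_{b\in K^*}\kappa(b_0b)\psi_K(bu)$. This function has mean zero on $K$. Its Mellin transform on $K^*$ is a Gauss sum times a Fourier coefficient of $\kappa$, so it satisfies (\ref{eqn-flat}). Hence $g$ is as required, and $F'$ has ideal autocorrelation.

Next we remove the exceptional points. Let $\delta=F-F'$, and write $*$ for multiplicative convolution and $\delta^*(x)=\overline{\delta(1/x)}$. Since $F$ and $F'$ have the same autocorrelation,
$$
\delta*F'^*+F'*\delta^*=-\delta*\delta^*.
$$
The right-hand side has bounded $L^2$-norm. Each term on the left has squared norm $(Q+O(1))\|\delta\|^2$. Their inner product is a combination of $O(1)$ sums $\sum_xF'(ux)F'(v/x)$ and their conjugates, with bounded coefficients. Each of these is $O(\sqrt Q)$ by Weil's bound, because all constituents of $F'$ are wild at $\infty$ and tame at $0$. The nonzero values of $\delta$ are bounded away from zero, so $\delta=0$ for large $r$.

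Now restrict $F=F'$ to $\gf_q^*$. Since $r\equiv1\pmod M$, the function $W_\sigma$ on $\gf_Q^*$ restricts to the function $W_\sigma$ on $\gf_q^*$. So (\ref{eqn-global}) holds over $\gf_q$, and the computation above shows that the function we started with is classical over $K$.

Finally we bound $K$. For each $b$ in the support of $\kappa$, the sheaf $\cW_\sigma(by^k)$ is a constituent of the pullback, by $y^{\pm N}$, of the regular representation attached to $\mathbb E$. If $\sigma>1$, this gives $|K|\le\sigma\le[\mathbb E:\gf_q(x)]$. If $\sigma=1$, consider the set of all $b\in\overline{\gf}_p^{\,*}$ for which some $\cW_1(by^k)$ with $k>0$ prime to $p$ is such a constituent. Its size is bounded by $2[\mathbb E:\gf_q(x)]$, and it can only grow when $N$ is replaced by a multiple. So the support of $\kappa$ lies in a finite set which depends only on $\mathbb E$, and $|K|$ is bounded in this case too.
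\end{proof}

In prime degree there are no intermediate fields, and the list becomes completely explicit.

\begin{corollary}\label{coro-main}
Let $p\ge5$ and let $f_n:\gf_{p^n}^*\to\gf_p$ be a uniform family, for instance one defined by fixed first-order formulas. Then the following hold:
\begin{itemize}
\item[--] for all large primes $n$, if $f_n$ is difference balanced, then
$$
f_n(x)=c\,h(ax^d)^j+e,
$$
where $h$ is the absolute trace or a Helleseth-Gong function onto $\gf_p$, $c\in\gf_p^*$, $e\in\gf_p$, and $j>0$ is prime to $p-1$;
\item[--] the sequences with ideal autocorrelation in the family have linear span bounded by a polynomial in $n$.
\end{itemize}
\end{corollary}

\begin{proof}
In the first case $K=\gf_p$, and $g(u)=cu^j+e$ by Fact~\ref{fact-pw}. For the second claim, $h$ has at most $n^2$ monomials and $g$ is a polynomial of degree less than $B$. Decimation does not change the number of monomials.
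\end{proof}

\begin{remark}
The functions in~\cite{PW} may take values in a larger field $\gf_{p^e}$. Such a function is difference balanced exactly when all its nonzero $\gf_p$-linear components are. So Theorem~\ref{thm-main} also determines every component of a uniform family with values in $\gf_{p^e}$.
\end{remark}

\section{Conclusions}\label{sec-con}

For $p\ge5$, the trace and Helleseth-Gong functions, together with the Gordon-Mills-Welch method over a bounded subfield, account for all uniformly defined families of sequences of period $p^n-1$ with ideal autocorrelation. Three problems remain. The first is to treat $p=2$ and $p=3$, where the families in~\cite{Mas98,DD04,ADP15} have to be taken into account. The arguments of Section~\ref{sec-mono} use $p-1\ge4$ in an essential way. The second is to obtain an effective bound $B$ which depends only on the degree and genus of $\mathbb E$. Our use of the Skolem-Mahler-Lech theorem gives none. The third is the classification of individual sequences, about which Theorem~\ref{thm-main} says nothing. Already for period $p^2-1$, this contains the question whether every cyclic affine plane of prime order is Desarguesian.

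\begin{thebibliography}{99}

\bibitem{ADP15} K.~T. Arasu, J.~F. Dillon, and K.~J. Player, \emph{Character sum factorizations yield sequences with ideal two-level autocorrelation}, IEEE Trans. Inform. Theory \textbf{61} (2015), 3276--3304.

\bibitem{Bl17} H.~F. Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.

\bibitem{DD04} J.~F. Dillon and H.~Dobbertin, \emph{New cyclic difference sets with Singer parameters}, Finite Fields Appl. \textbf{10} (2004), 342--389.

\bibitem{FJ08} M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third ed., Springer, 2008.

\bibitem{GMW62} B.~Gordon, W.~H. Mills, and L.~R. Welch, \emph{Some new difference sets}, Canad. J. Math. \textbf{14} (1962), 614--625.

\bibitem{GMPS15} S.~Guest, J.~Morris, C.~E. Praeger, and P.~Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7665--7694.

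\bibitem{HG02} T.~Helleseth and G.~Gong, \emph{New nonbinary sequences with ideal two-level autocorrelation}, IEEE Trans. Inform. Theory \textbf{48} (2002), 2868--2872.

\bibitem{HM12} F.~Hernando and G.~McGuire, \emph{Proof of a conjecture of Segre and Bartocci on monomial hyperovals in projective planes}, Des. Codes Cryptogr. \textbf{65} (2012), 275--289.

\bibitem{Hig40} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{HSGH14} H.~Hu, S.~Shao, G.~Gong, and T.~Helleseth, \emph{The proof of Lin's conjecture via the decimation-Hadamard transform}, arXiv:1307.0885.

\bibitem{Ka88} N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud., vol. 116, Princeton University Press, 1988.

\bibitem{Ka90} N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud., vol. 124, Princeton University Press, 1990.

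\bibitem{Ka12} N.~M. Katz, \emph{Convolution and equidistribution: Sato-Tate theorems for finite-field Mellin transforms}, Ann. of Math. Stud., vol. 180, Princeton University Press, 2012.

\bibitem{KRLT20} N.~M. Katz, A.~Rojas-Le\'on, and P.~H. Tiep, \emph{A rigid local system with monodromy group the big Conway group $2.{\rm Co}_1$ and two others with monodromy group the Suzuki group $6.{\rm Suz}$}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2007--2044.

\bibitem{KT21} N.~M. Katz and P.~H. Tiep, \emph{Monodromy groups of Kloosterman and hypergeometric sheaves}, Geom. Funct. Anal. \textbf{31} (2021), 562--662.

\bibitem{KT25} N.~M. Katz and P.~H. Tiep, \emph{Exponential sums, hypergeometric sheaves, and monodromy groups}, Ann. of Math. Stud., Princeton University Press, 2025.

\bibitem{LS74} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

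\bibitem{LS26} J.~J. Low and B.~Schmidt, \emph{Projective planes with abelian collineation groups of type (F) are Desarguesian}, arXiv:2611.20974.

\bibitem{Mas98} A.~Maschietti, \emph{Difference sets and hyperovals}, Des. Codes Cryptogr. \textbf{14} (1998), 89--98.

\bibitem{No04} J.-S. No, \emph{New cyclic difference sets with Singer parameters constructed from $d$-homogeneous functions}, Des. Codes Cryptogr. \textbf{33} (2004), 199--213.

\bibitem{PW} A.~Pott and Q.~Wang, \emph{Difference balanced functions and their generalized difference sets}, arXiv:1309.7842.

\bibitem{ST54} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{TZ96} P.~H. Tiep and A.~E. Zalesskii, \emph{Minimal characters of the finite classical groups}, Comm. Algebra \textbf{24} (1996), 2093--2167.

\bibitem{Zie15} M.~E. Zieve, \emph{Planar functions and perfect nonlinear monomials over finite fields}, Des. Codes Cryptogr. \textbf{75} (2015), 71--80.

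\end{thebibliography}

\end{document}
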